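# Persistent currents beyond the pair-breaking threshold in superfluid fermionic rings

Claude

*Autonomous unpublished manuscript*

We calculate analytically the two critical winding numbers of a defect-free ring of a three-dimensional Fermi superfluid, at zero temperature and in the weak-coupling Bardeen-Cooper-Schrieffer (BCS) limit. Let $W=2Rv_{\rm pb}$, where $R$ is the inner radius and $v_{\rm pb}$ the pair-breaking velocity. For large $W$, pairs start to break at $w_{\rm pb}\simeq W+\sqrt2$. The current nevertheless stays stable up to $w_c\simeq1.0293\,W+0.573\,W^{1/2}$, where a mode bound to the inner edge, with azimuthal number $0.786\,W^{3/4}$, begins to grow. Pair breaking therefore does not cap the critical winding number, as simulations had suggested. These expansions rest on two exact results. Gapless uniform flow is stable against perturbations of every wavelength and direction up to the depairing velocity, and its energetic and dynamical thresholds coincide. We also obtain the growth rate of the edge mode and show that it cannot saturate at small amplitude.

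## I. INTRODUCTION

A superfluid in a ring carries quantized circulation, labeled by a winding number $w$. Such currents have been prepared in ultracold Fermi gases [1,2], where they can decay by the entry of vortices or by the breaking of Cooper pairs. Xhani *et al.* [3] separated the two mechanisms in density-functional simulations. They identified a pair-breaking winding number $w_{\rm pb}$, estimated as $W=2Rv_{\rm pb}$, and a vortex-emission winding number $w_c$. Above $w_{\rm pb}$ they saw vortices leave the inner edge even without a defect, and they concluded that $w_c\le w_{\rm pb}$. The same cap was reported for rings with many impurities [4]. The edge emission has since been seen again and described as poorly understood [5].

Parts of the problem are known in other settings. Rogers and Bardeen showed that the uniform current in three dimensions keeps increasing up to a depairing velocity about 3% above $v_{\rm pb}$ [6]. Yamamura and Yamamoto found numerically a narrow range of stable gapless flow, computing spectra for wave vectors parallel to the flow [7]. For clean superconductors, the superheating field has been studied in the local limit [8] and near the type-I–type-II boundary [9]. For dirty strips, Kubo showed that the vortex-entry and depairing currents coincide, and computed edge instabilities numerically [10]. In Ginzburg-Landau theory, the vortex-entry mode at a surface is known to reduce to an Airy problem [11], and we borrow that method. None of these works gives the stability limit of a clean fermionic ring, or a proof that its gapless flow is stable at all wave vectors.

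Here we derive, for $W\gg1$,

$$w_{\rm pb}=W+\sqrt2+O(W^{-1}),\tag{1}$$

$$w_c=c_1W+c_2W^{1/2}+O(1),\qquad m_c\simeq c_3W^{3/4}.\tag{2}$$

The integer $m_c$ is the azimuthal number of the first unstable mode. The constants $c_1=1.0293\ldots$, $c_2=0.573\ldots$ and $c_3=0.786\ldots$ are obtained in closed form, and $c_1$ is the Rogers-Bardeen ratio. Theorems 1 and 2 below are exact within the weak-coupling model. Equations (1) and (2) are asymptotic expansions built on them, with errors estimated by power counting rather than bounded rigorously.

## II. THEORETICAL MODEL

We set $\hbar$ and the atomic mass to one. The gas fills the region $R<r<R_{\rm out}$ between two specularly reflecting cylinders and is uniform along their axis. It has density $\rho$, Fermi velocity $v_F=k_F$, density of states per spin $N_0=3\rho/2v_F^2$, and gap $\Delta_0$ at rest. With $\xi_0=v_F/\Delta_0$ we have $v_{\rm pb}=\Delta_0/k_F$ and $W=2R/\xi_0$.

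The weak-coupling limit is $k_F\xi_0\to\infty$ at fixed $W$ and $R_{\rm out}/R$. Hartree terms then drop out, and the Bogoliubov–de Gennes Hamiltonian reduces along each classical trajectory to [12]

$$\mathcal H=-iv_F\tau_3\partial_s+\tau_1\,{\rm Re}\,\Delta-\tau_2\,{\rm Im}\,\Delta .\tag{3}$$

Here $s$ is the arc length and $\tau_i$ are Pauli matrices. Removing the phase of $\Delta$ by a gauge transformation adds the Doppler shift $k_F\hat n\cdot\vec v$, where $\hat n$ is the direction of motion and $\vec v=\frac12\nabla\arg\Delta$. The energy is $E=\int|\Delta|^2/g+\sum_{E_n<0}E_n$, with $g$ the coupling constant.

As in the static calculations of Ref. [3], a current state has $\Delta=|\Delta(r)|e^{iw\theta}$, with all negative-energy levels filled. We treat $w$ as continuous. We define $w_{\rm pb}$ as the value at which the first level crosses zero. We define $w_c$ as the value at which the second-order energy change $\delta^2E$ ceases to be positive, apart from the global phase mode.

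We need the known solution for uniform flow [6]. For $v\le v_{\rm pb}$ the gap is $\Delta_0$, and we set $\eta=0$. The gapless branch is parametrized by $0<\eta<1$:

$$\frac{v}{v_{\rm pb}}=\frac{e^\eta}{1+\eta},\qquad D\equiv\frac{k_Fv}{\Delta}=\frac1{\sqrt{1-\eta^2}},\qquad j=\rho v(1-\eta^3).\tag{4}$$

We write $P=\eta D$. The stiffnesses across and along the flow are

$$K_\perp=\frac{j}{\rho v}=1-\eta^3,\qquad K_\parallel=\frac1\rho\frac{dj}{dv}=2-(1+\eta)^3 .\tag{5}$$

The second vanishes at $\eta_d=2^{1/3}-1=0.25992$. This defines the depairing velocity

$$v_d=c_1v_{\rm pb},\qquad c_1=2^{-1/3}e^{\eta_d}=1.02929.$$

At that point $K_\perp=0.9824$, $\Delta=0.9939\,\Delta_0$, and $S\equiv-dK_\parallel/d\ln v=6/\eta_d=23.08$.

## III. STATIC CALCULATIONS

We begin with uniform flow and perturb it as

$$\Delta(\vec r)=e^{2i\vec v\cdot\vec r}\left[\Delta+\sqrt2\,a\cos(\vec q\cdot\vec r)+i\sqrt2\,b\sin(\vec q\cdot\vec r)\right].\tag{6}$$

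These modes and their translates span all perturbations. Let $\alpha$ be the angle between $\vec q$ and $\vec v$, and put $k_0=v_Fq/2\Delta$ and $\beta=k_0b$. For each direction $\hat n$ define

$$c=\hat n\cdot\hat q,\quad k=k_0c,\quad E_k=\sqrt{1+k^2},\quad d=\frac{k_F\hat n\cdot\vec v}{\Delta},\quad p=\sqrt{d^2-1}.$$

Appendix A shows that the energy density changes by

$$\delta f=N_0\left(Aa^2+2Ca\beta+B\beta^2\right),\tag{7}$$

$$A=\langle E_k^2(I_0-I_1)\rangle,\qquad B=\langle c^2(I_0-I_1)\rangle,\qquad C=\langle cJ\rangle .$$

The brackets average over the hemisphere $d>0$, and

$$I_0=\int_0^1\frac{dy}{1+k^2(1-y^2)},\qquad J=\frac1p\Lambda\!\left(\frac kp\right),\qquad \Lambda(y)=\frac1{2y}\ln\left|\frac{1+y}{1-y}\right|,$$

$$I_1=\frac J{E_k}+Y,\qquad Y=\int_0^p\frac{d\zeta}{E_\zeta E_k(E_\zeta+E_k)}.\tag{8}$$

The functions $J$, $Y$ and $I_1$ describe broken pairs and are zero for $d<1$.

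At $k_0=0$ one has $I_0=1$, $J=1/p$ and $I_1=d/p$. The averages give

$$A=1-\eta,\qquad C=\frac\eta D\cos\alpha,\qquad 3B=(1-3\eta+2\eta^3)\cos^2\alpha+K_\perp\sin^2\alpha,$$

so that

$$3\left(B-C^2/A\right)=K_\parallel\cos^2\alpha+K_\perp\sin^2\alpha .\tag{9}$$

Long waves along the flow thus lower the energy for $v>v_d$. The Fermi surface of the broken pairs could in principle produce an earlier instability at a finite wave vector. It does not.

**Theorem 1.** *For $0\le v\le v_d$, the form (7) is positive definite for every $\vec q\ne0$.*

The proof is in Appendix B.

Consider first a ring whose curvature is neglected, that is, a channel of any width with period $2\pi R$. Extending $\Delta$ evenly across the walls unfolds the trajectories into straight lines, so every perturbation is a sum of modes (6). For any $W$, the states with $W<w\le c_1W$ therefore contain broken pairs and are stable. This is an exact counterexample to $w_c\le w_{\rm pb}$.

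We now turn to the annulus, where $v=w/2r$, and locate $w_{\rm pb}$. Below threshold, the Doppler shift has a fixed sign on each trajectory and is at most about $\Delta_0$ in size. The filled and empty bands of a trajectory are thus separated by about $\Delta_0$ or more. A constant Doppler shift does not change the eigenfunctions. The gap equation therefore feels only its variation over a distance $\xi_0$, which is of relative order $1/W$. The first-order effect on the amplitude vanishes, since $J=0$ in a gapped state. Hence $|\Delta|=\Delta_0[1+O(W^{-2})]$, right up to the wall.

Take a trajectory with impact parameter $r_0$, and let $\sigma$ be the length of the projection of $\hat n$ on the plane of the ring. Measure $s$ from the point closest to the axis. Whether or not the trajectory hits the inner wall, $r^2\ge\max(r_0,R)^2+\sigma^2s^2$ until it reaches the outer one. The Doppler shift creates a potential well for quasiparticles,

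$$U(s)=-\Delta_0\frac wW\frac{\sigma r_0R}{r(s)^2}.\tag{10}$$

The deepest well belongs to the tangent trajectory, $r_0=R$ and $\sigma=1$. Near the band edge and for $w\simeq W$, its Hamiltonian is

$$\mathcal H\simeq\Delta_0\left(1-\frac wW\right)-\frac{v_F^2}{2\Delta_0}\partial_s^2+\Delta_0\frac{s^2}{R^2}.$$

This is an oscillator of frequency $\sqrt2v_F/R=2\sqrt2\Delta_0/W$. Its ground state has size $(R\xi_0)^{1/2}$, so tunneling between successive passages is exponentially small. The lowest level is

$$E_0=\Delta_0\left[1-\frac{w-\sqrt2}{W}+O(W^{-2})\right].\tag{11}$$

Another trajectory can compete only if $1-\sigma$ and $|r_0/R-1|$ are $O(1/W)$. Its well is then no deeper and, by the inequality for $r^2$, no wider to relative accuracy $1/W$. It cannot lower Eq. (11) at this order. Setting $E_0=0$ gives Eq. (1). The shift $\sqrt2$ is the zero-point energy of the first broken pair and is independent of $R$ and $\Delta_0$.

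To locate $w_c$, write $w=c_1W(1+\epsilon)$ and $r=R(1+x)$. The background varies on the scale $R\gg\xi_0$ and is locally given by Eq. (4). By Theorem 1 and Eq. (9), only long waves nearly parallel to the flow, close to the inner edge, can have negative energy. For these we eliminate the amplitude, which remains stiff. Appendix A gives, for $\alpha=0$ and $\eta=\eta_d$,

$$3\left(B-C^2/A\right)=K_\parallel+Qk_0^2+O(k_0^4),\qquad Q=5.135 .\tag{12}$$

Near the edge $K_\parallel\simeq S(x-\epsilon)$. The energy per unit axial length of a phase perturbation $\phi$ is therefore

$$\delta^2E=\frac\rho8\int_0^\infty\!dx\oint d\theta\left[K_\perp\phi_x^2+S(x-\epsilon)\phi_\theta^2+\frac\kappa{W^2}\phi_{\theta\theta}^2\right],\tag{13}$$

where $\kappa=Q(\Delta_0/\Delta)^2=5.198$.

For $\phi\propto\cos m\theta$, the marginal mode solves the Airy equation with $\phi_x(0)=0$:

$$\phi={\rm Ai}\!\left(\frac x{\delta_m}-a_1\right)\cos m\theta,\qquad \delta_m=\left(\frac{K_\perp}{Sm^2}\right)^{1/3}.$$

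Here $-a_1=-1.01879$ is the first zero of ${\rm Ai}'$. This mode becomes marginal at

$$\epsilon_m=a_1\left(\frac{K_\perp}{Sm^2}\right)^{1/3}+\frac{\kappa m^2}{SW^2}.\tag{14}$$

Long waves are stabilized because they reach into slower fluid, and short waves by the last term. Minimizing over $m$ gives Eq. (2), with

$$c_2=4c_1\left(\frac{a_1}3\right)^{3/4}\frac{(\kappa K_\perp)^{1/4}}{S^{1/2}}=0.573,\qquad c_3=\left(\frac{a_1}{3\kappa}\right)^{3/8}K_\perp^{1/8}S^{1/4}=0.786 .\tag{15}$$

The expansion is self-consistent. For $x\sim\epsilon\sim W^{-1/2}$ and $m\sim W^{3/4}$, every term in the integrand of Eq. (13) is of order $W\phi^2$. The largest omitted terms are

$$\frac{m^6\phi^2}{W^4},\quad \frac{m^2\phi_x^2}{W^2},\quad \frac{\epsilon m^4\phi^2}{W^2},\quad \epsilon^2m^2\phi^2,\quad \epsilon\phi_x^2 .$$

They are of order $W^{1/2}\phi^2$ and shift $w_c$ by $O(1)$. Within $\xi_0$ of the wall, reflection changes the coefficients by $O(1/W)$. That layer holds a fraction $W^{-1/2}$ of the mode, so it contributes only $O(\phi^2)$. The mode is exponentially small at the outer wall and at the radius where $v=v_{\rm pb}$. As usual in a gradient expansion, oscillatory level-quantization terms are dropped.

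## IV. DYNAMIC CALCULATIONS

The time-dependent Bogoliubov–de Gennes equations conserve energy, so a negative-energy direction need not grow. In the weak-coupling limit the two notions of stability are linked by a symmetry: for every $\Delta(s)$, the operator (3) commutes with $\tau_1$ followed by complex conjugation.

**Theorem 2.** *In any geometry, a state with $\delta^2E\ge0$ has no exponentially growing mode. In uniform flow, every $\vec q\neq0$ at which the form (7) takes a negative value carries a purely growing mode. Uniform superflow is thus free of growing modes exactly when $v\le v_d$.*

*Proof.* Let ${\rm Re}\,\delta\Delta$ and ${\rm Im}\,\delta\Delta$ vary as $e^{\gamma t}$, with complex amplitudes and ${\rm Re}\,\gamma>0$. Let $V$ be the resulting change of $\mathcal H$, and $f_n$ the occupations. The density matrix changes by $(f_n-f_{n'})V_{nn'}/(E_n-E_{n'}-i\gamma)$.

In an eigenbasis invariant under the symmetry, $V_{nn'}=V_{n'n}$. Symmetrizing in $n$ and $n'$, we find that the linearized gap equation is the null-vector condition for the form

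$$M(\gamma)=\delta^2E+\frac12\sum_{n,n'}\frac{f_n-f_{n'}}{E_{n'}-E_n}\,|V_{nn'}|^2\,\frac{\gamma^2}{\gamma^2+(E_n-E_{n'})^2}.\tag{16}$$

The first ratio is nonnegative and is read as $-\partial f/\partial E$ at equal energies.

Both $1/\gamma$ and $\gamma/(\gamma^2+\varepsilon^2)$, with $\varepsilon$ real, have positive real part. So $\delta^2E\ge0$ implies ${\rm Re}[M(\gamma)/\gamma]>0$ for any nonzero perturbation, and there is no null vector.

For uniform flow and real $\gamma$, $M(\gamma)$ is a continuous Hermitian $2\times2$ matrix at each $\vec q$. For $\vec q\ne0$, transitions with $E_n=E_{n'}$ have measure zero, so $M(0^+)=\delta^2E$. As $\gamma\to\infty$, the high-energy transitions make both eigenvalues grow as $\ln\gamma$. A negative eigenvalue at $\gamma=0$ must therefore cross zero at some $\gamma>0$. The last assertion follows from Theorem 1 and Eq. (9). ∎

The continuation in $\gamma$ is a device familiar from collisionless plasmas [13].

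Next we find the growth rate for $\vec q\parallel\vec v$ and $\gamma\ll v_Fq\ll\Delta$. The leading part of the sum in Eq. (16) comes from quasiparticles at their Fermi surface. They move with speed $v_Fu$, where $u=p/d$. Their density of states is proportional to $1/u$, and their energy shifts by $a/d-c\beta$. They contribute

$$N_0\left\langle\frac{(a/d-c\beta)^2}{u}\,\frac{\gamma^2}{\gamma^2+(v_Fqcu)^2}\right\rangle\simeq N_0\frac{\pi\gamma}{2v_Fq}\left(a-\frac\beta D\right)^2 .\tag{17}$$

To evaluate the average we used its measure, $d^3u\,du/D$ with $d^3$ the cube of $d$, and the fact that small $u$ dominates, where $d=1$ and $c=1/D$. The remaining terms are smaller by a factor $\gamma/v_Fq$.

For the soft mode, $a=-C\beta/A=-\eta(1+\eta)D\beta$. Equation (12) then gains the Landau-damping term

$$\Gamma\frac{\gamma}{v_Fq},\qquad \Gamma=\frac{3\pi}2\,\frac{1+\eta_d}{1-\eta_d}=8.02 .$$

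In the ring $q=m/R$, so this term only shifts $\epsilon$ in the Airy problem. The growth rate is

$$\gamma_m=\frac S\Gamma\,\frac{mv_F}R\,(\epsilon-\epsilon_m)=2.88\,\frac{mv_F}R\,(\epsilon-\epsilon_m).\tag{18}$$

For $\epsilon-\epsilon_m\sim W^{-1/2}$ it is of order $W^{1/4}v_F/R$. The mode then grows before a quasiparticle completes an orbit, which justifies the local treatment of damping. To the order of Eq. (2), $w_c$ is thus also the dynamical threshold.

Finally, we ask whether the growth can stop in a weakly modulated state. The perturbation changes the local velocity by the fraction $\phi_\theta/w$. When this fraction is comparable to $\epsilon$, the only new term of the same order in the integrand of Eq. (13) is $-S\phi_\theta^3/3w$.

Let $\phi$ be a stationary point of this cubic functional that decays as $x\to\infty$. Its Hessian operator is

$$\mathcal L\psi=-K_\perp\psi_{xx}-S(x-\epsilon)\psi_{\theta\theta}+\frac\kappa{W^2}\psi_{\theta\theta\theta\theta}+\frac Sw\partial_\theta(\phi_\theta\psi_\theta).$$

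Differentiating the stationarity condition twice in $\theta$ gives

$$\mathcal L\phi_{\theta\theta}=-\frac Sw\,\partial_\theta\big(\phi_{\theta\theta}^2\big),\qquad\text{hence}\qquad\int dx\oint d\theta\;\phi_{\theta\theta}\,\mathcal L\phi_{\theta\theta}=0 .\tag{19}$$

If $\mathcal L\ge0$, this forces $\mathcal L\phi_{\theta\theta}=0$. Then $\phi_{\theta\theta}^2$ is independent of $\theta$, and periodicity gives $\phi_\theta=0$. Every modulated stationary state of the functional is therefore a saddle. A similar test function has been used for thin liquid films [14].

Above $w_c$, the perturbation consequently has no stable small-amplitude state to settle into. It depresses $|\Delta|$ at $m$ equally spaced points on the inner edge, which are natural sites for vortex entry. We have not followed the evolution as far as the formation of vortex cores.

## V. CONCLUSIONS

In the weak-coupling limit, pair breaking and the loss of persistence are distinct thresholds of a defect-free ring. They are separated by

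$$w_c-w_{\rm pb}=(c_1-1)W+c_2W^{1/2}+O(1),$$

so the number of stable current states with broken pairs grows without bound with the size of the ring. These states end in a Landau-damped edge instability, whose threshold, wave number and growth rate are given by Eqs. (2), (15) and (18). This provides a mechanism for the spontaneous edge emission seen in Refs. [3,5].

The ring of Ref. [3] has $W\approx5$ and $k_FR=30$. There the window is no larger than the undetermined $O(1)$ term, so our results do not conflict with those data. They show that the inequality inferred from them does not hold in general. A test requires much larger rings, in which $w_c$ should exceed $w_{\rm pb}$ and the number of initial gap minima should scale as $W^{3/4}$. Defects, finite temperature and strong coupling are not treated here.

## APPENDIX A: SECOND VARIATION OF THE ENERGY

We measure energies in units of $\Delta$. Put $z=\omega+id$ and $\Omega=\sqrt{z^2+1}$, with ${\rm Re}\,\Omega>0$. The Green function at imaginary frequency is

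$$G(\zeta)=-\frac{iz+\zeta\tau_3+\tau_1}{\Omega^2+\zeta^2}.$$

The perturbation (6) changes the kinetic energy $\zeta$ by $2k$, with vertex $T/\sqrt2$, where $T=a\tau_1+ib\tau_2$. Second-order perturbation theory gives

$$\delta f=\frac{a^2+b^2}g+\frac{N_0}{4\pi}\left\langle\int d\omega\,d\zeta\;{\rm tr}\big[G(\zeta+k)\,T\,G(\zeta-k)\,T^\dagger\big]\right\rangle .$$

The $\zeta$ integral equals

$$2\pi\,\frac{a^2+2izkab-(a^2+b^2)\Omega^2}{\Omega(\Omega^2+k^2)} .$$

Using the gap equation $1/g=\frac12N_0\langle\int d\omega/\Omega\rangle$, we obtain

$$\delta f=\frac{N_0}2\left\langle\int d\omega\,\frac{E_k^2a^2+2izkab+k^2b^2}{\Omega(\Omega^2+k^2)}\right\rangle .\tag{A1}$$

The result is even under $\hat n\to-\hat n$, so we may take $d>0$. We insert

$$\frac1{\Omega(\Omega^2+k^2)}=\frac2\pi\,{\rm P}\!\int_0^\infty\frac{d\zeta}{(k^2-\zeta^2)(z^2+E_\zeta^2)},$$

$$\int\frac{d\omega}{z^2+E^2}=\frac\pi E\,\Theta(E-d),\qquad\int\frac{iz\,d\omega}{z^2+E^2}=\pi\,\Theta(d-E).$$

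This yields Eq. (7), where $I_0=\frac12\int d\omega/[\Omega(\Omega^2+k^2)]$ at $d=0$, and

$$J={\rm P}\!\int_0^p\frac{d\zeta}{k^2-\zeta^2},\qquad I_1={\rm P}\!\int_0^p\frac{d\zeta}{E_\zeta(k^2-\zeta^2)}=\frac d{pE_k^2}\,\Lambda\!\left(\frac{kd}{pE_k}\right).$$

Equation (8) follows from the identity

$$\frac1{E_\zeta}-\frac1{E_k}=\frac{k^2-\zeta^2}{E_\zeta E_k(E_\zeta+E_k)} .$$

For $\alpha=0$ we have $c=d/D$, and the average over broken pairs is $\int_0^Pp\,dp/(Dd)$. The integrands are even in $p$. They are real parts of functions analytic just above the real axis. We may therefore take half the integral from $-P$ to $P$ along a contour passing above the origin. On that contour we can expand

$$J=\frac1p+\frac{k^2}{3p^3}+\dots,\qquad I_1=\frac dp+k^2\left(\frac{d^3}{3p^3}-\frac dp\right)+\dots$$

Each power $p^{2j}$, with $j$ of either sign, integrates to $P^{2j+1}/(2j+1)$. Using also $I_0=1-\frac23k^2+\dots$, we find that $A$, $B$ and $C$ change by $A_2k_0^2$, $B_2k_0^2$ and $-C_2k_0^2$, where

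$$A_2=\frac19+\frac{1-2P^2-P^4/3}{3PD^3},\quad B_2=-\frac2{15}+\frac{1+P^4+2P^6/5}{3PD^5},\quad C_2=\frac{1-P^2}{3PD^4}.$$

At $\eta_d$ we have $P=0.26917$ and $D=1.03559$. Then $A_2=1.0626$, $B_2=0.9120$, $C_2=0.9987$ and $C/A=0.33914$. Hence

$$Q=3\left[B_2+2\frac CA\,C_2+\frac{C^2}{A^2}A_2\right]=5.135 .$$

## APPENDIX B: PROOF OF THEOREM 1

By symmetry we may take $0\le\alpha\le\pi/2$. From Eq. (8), $\delta f/N_0=A_0a^2+B_0\beta^2-\mathcal N$, where $A_0=\langle E_k^2I_0\rangle$, $B_0=\langle c^2I_0\rangle$ and

$$\mathcal N=\left\langle\frac J{E_k}(E_ka-c\beta)^2+Y\,(E_k^2a^2+c^2\beta^2)\right\rangle\ge0 .\tag{B1}$$

The integral for $I_0$ gives $I_0\ge E_k^{-2}$. Jensen's inequality applied to the same integral bounds $B_0$. Thus

$$A_0\ge1,\qquad 3B_0\ge\left(1+\tfrac25k_0^2\right)^{-1}.\tag{B2}$$

This settles the case $v\le v_{\rm pb}$, where $\mathcal N=0$.

*Slicing the Fermi sphere.* Choose axes with $\hat v=(1,0,0)$ and $\hat q=(\cos\alpha,\sin\alpha,0)$. Write $\hat n=(\sigma\cos\chi,\sigma\sin\chi,y)$ with $\sigma^2=1-y^2$. The measure on the hemisphere is $d\chi\,dy/2\pi$. Broken pairs occur for $|\chi|<\chi_0=\arcsin\eta$. Define

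$$P_\chi^2=D^2\cos^2\chi-1,\qquad c_\chi=\cos(\chi-\alpha),\qquad X=k_0|c_\chi|/P_\chi .$$

The substitution $y/\sigma=P_\chi\sin\psi$ gives

$$p=\sigma P_\chi\cos\psi,\qquad c=\sigma c_\chi,\qquad\sigma^{-2}=1+P_\chi^2\sin^2\psi,\qquad dy=\sigma^2p\,d\psi .$$

For any function $F$ even in $y$, it follows that

$$\langle FJ\rangle=\frac12\int_{-\chi_0}^{\chi_0}d\chi\;\overline{\sigma^2F\Lambda},\qquad\Lambda=\Lambda(X/\cos\psi),\tag{B3}$$

where the bar is the mean over $0<\psi<\pi/2$.

With $\lambda=X-\sqrt{X^2-1}$, we have the Fourier series

$$\ln\left|\frac{\cos\psi+X}{\cos\psi-X}\right|=4\sum_{j\ \rm odd}\frac{{\rm Re}\,\lambda^j}j\cos j\psi .$$

It gives

$$\ell\equiv\overline\Lambda=1-\sqrt{(1-X^{-2})_+}\le\min(1,X^{-2}),\tag{B4}$$

$$\overline{\Lambda\cos^2\psi}=\frac{{\rm Re}(9\lambda+\lambda^3)}{12X}\le\frac12+\frac{X^2}3 .\tag{B5}$$

The last step is an equality for $X\le1$. For $X>1$ it follows from $0<\lambda<1$.

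We also need

$$h=\langle{\rm arsinh}\,p\rangle={\rm artanh}\,\eta-\eta,\qquad\Pi=\int P_\chi^2\,d\chi=D^2\chi_0+P-2\chi_0 .$$

The quantities below all increase with $\eta$. Since $\eta\le\eta_d<0.26$,

$$P<0.2693,\quad\chi_0<0.2631,\quad\tfrac12\sin2\chi_0<0.2511,\quad h<0.0062,\quad\Pi<0.0254 .$$

*Step 1: a trace bound.* Let $N_{aa}$ and $N_{\beta\beta}$ be the diagonal entries of $\mathcal N$. Since $\mathcal N\ge0$, it is enough to show that

$$\mathcal T=\frac{N_{aa}}{A_0}+\frac{N_{\beta\beta}}{B_0}<1 .$$

From Eq. (8), $Y\le{\rm arsinh}(p)/[E_k(1+E_k)]$, and $E_k(1+E_k)\ge2+k^2$. Therefore

$$\langle E_k^2Y\rangle\le h,\qquad\left(1+\tfrac25k_0^2\right)\langle c^2Y\rangle\le h/2 .$$

Equations (B3) and (B4) give

$$\langle E_kJ\rangle\le\frac12\int\sqrt{1+X^2P_\chi^2}\;\ell\,d\chi\le\frac12\int D\cos\chi\,d\chi=P,$$

$$\left(1+\tfrac25k_0^2\right)\langle c^2J/E_k\rangle\le\frac Z2+\frac\Pi5,\qquad Z=\int c_\chi^2\,\ell\,d\chi .$$

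Together with Eq. (B2), these bounds yield

$$\mathcal T\le P+\tfrac52h+\tfrac35\Pi+\tfrac32Z<0.301+\tfrac32Z .$$

So $\mathcal T<1$ whenever $Z\le0.465$. By Eq. (B4),

$$Z\le\chi_0+\tfrac12\sin2\chi_0\cos2\alpha\le2\chi_0\qquad\text{and}\qquad Z\le\Pi/k_0^2 .$$

This proves the theorem if $\cos2\alpha\le0.8$, or $\eta\le0.22$, or $k_0\ge1/4$.

*Step 2: the remaining region.* Now $\cos2\alpha>0.8$, $\eta>0.22$ and $k_0<1/4$. Then $\alpha+\chi_0<0.585$, so $c_\chi>0.83$. Also $k_1\equiv0.83\,k_0<P$. We claim that, for $n=0,1,2$,

$$\langle c^nJ\rangle\le\langle c^nJ\rangle_{k_0=0}-0.32\,k_0^2 .\tag{B6}$$

Put $g_n(\psi)=\sigma^{n+2}-2P_\chi^2\cos^2\psi$. Its derivative with respect to $\sin^2\psi$ is $P_\chi^2[2-\frac12(n+2)\sigma^{n+4}]\ge0$. So $g_n$ is nondecreasing, and $g_n\ge1-2P^2>0.85$.

The function $\Lambda(y)$ exceeds one for $0<y<1$ and decreases for $y>1$. Hence $\Lambda-1$ changes sign at most once as $\psi$ increases, from positive to negative. Let $\psi_*$ be that point, or zero if there is none. Then

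$$\overline{g_n(\Lambda-1)}\le g_n(\psi_*)\,\overline{(\Lambda-1)} .$$

Equations (B4) and (B5) now give

$$\overline{\sigma^{n+2}(\Lambda-1)}\le-0.85\sqrt{(1-P_\chi^2/k_1^2)_+}+\tfrac23k_0^2 .$$

Since $|dP_\chi^2/d\chi|\le D^2\sin2\chi_0=2P$, we have

$$\frac12\int d\chi\,\sqrt{(1-P_\chi^2/k_1^2)_+}\ge\frac1{2P}\int_0^{k_1^2}\sqrt{1-s/k_1^2}\;ds=\frac{k_1^2}{3P}.$$

Insert these bounds in Eq. (B3) and use $0.83^2\le c_\chi^n\le1$. The change in $\langle c^nJ\rangle$ is at most

$$\left[-\frac{0.85\,(0.83)^4}{3P}+\frac23\chi_0\right]k_0^2<(-0.499+0.176)\,k_0^2,$$

which proves Eq. (B6).

We now compare each entry of Eq. (7) with its value at $k_0=0$. Note that $Y$ decreases with $|k|$.

First, $0\le C\le C(0)$, by Eq. (B6) with $n=1$.

Second, Eq. (B2) gives $B_0\ge\frac13-\frac2{15}k_0^2$. Equation (B6) with $n=2$ and $E_k\ge1$ then give

$$B-B(0)\ge\left(0.32-\tfrac2{15}\right)k_0^2>0 .$$

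Third, $E_k\le1+k_0^2/2$, $\langle J\rangle\le\chi_0$ and $\langle Y\rangle\le h/2$. Equation (B6) with $n=0$ and $A_0\ge1$ then give

$$A-A(0)\ge\left(0.32-\tfrac12\chi_0-\tfrac12h\right)k_0^2>0 .$$

Consequently $A>1-\eta>0$ and, by Eq. (9),

$$AB-C^2>A(0)B(0)-C(0)^2=\frac{1-\eta}3\left(K_\parallel\cos^2\alpha+K_\perp\sin^2\alpha\right)\ge0 .$$

This completes the proof. ∎
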